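# Elliptic curves of prime order whose twist has prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1988 Koblitz asked how often an elliptic curve over a prime field has prime order, and Galbraith and McKee later predicted the answer for a fixed field. In cryptography one often wants the quadratic twist to have prime order too, up to a small cofactor. We prove the expected asymptotic formula for the proportion of such *twist-secure* curves over $\mathbb F_p$, for all but $O(x/(\log x)^A)$ primes $p\le x$. In particular, there are infinitely many of them. The cofactors and the action of Frobenius on a fixed torsion subgroup may be prescribed, so the result covers Montgomery curves with the cofactors of Curve25519. The proof approximates class numbers by periodic functions of the trace and then applies the Fourier uniformity of the primes in almost all short intervals.

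## 1. Introduction

### 1.1. Background

Let $p\ge5$ be a prime. Choosing a nonsingular equation $y^2=x^3+a_4x+a_6$ over $\mathbb F_p$ uniformly at random defines a probability measure $\mathbb P_p$ on elliptic curves. Write $t_E$ for the trace of Frobenius of $E$, and $E'$ for its nontrivial quadratic twist. The numbers of $\mathbb F_p$-points are
$$\#E=p+1-t_E,\qquad \#E'=p+1+t_E,\qquad |t_E|<2\sqrt p .$$

Koblitz [Kob88] conjectured how often the reductions of a fixed curve over $\mathbb Q$ have prime order. For a fixed field, Galbraith and McKee [GM00] conjectured that
$$\mathbb P_p(\#E\text{ is prime})\sim\frac{2}{3\log p}\prod_{\ell\ge3}\Big(1-\frac1{(\ell-1)^2}\Big)\prod_{\substack{\ell\mid p-1\\ \ell\ge 3}}\Big(1+\frac1{(\ell+1)(\ell-2)}\Big).\tag{1.1}$$
A proof of (1.1) for every large $p$ would produce many primes within $2\sqrt p$ of $p+1$. No known argument deduces this even from the Riemann hypothesis, so the known results involve an average over $p$. Balog, Cojocaru and David [BCD11] proved Koblitz's conjecture on average. Later, the results of [Kou15] on primes in short progressions led to the following theorem.

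**Theorem 1.1** (David, Koukoulopoulos and Smith, [DKS17]). *The formula (1.1) holds as $p\to\infty$ outside a set of primes of relative density zero.*

Many applications involve $E$ and $E'$ together. Every element of $\mathbb F_p$ is the $x$-coordinate of a point on one of the two curves, so a protocol that uses only $x$-coordinates needs both groups to be secure. This requirement appears in the key exchange of Chevassut, Fouque, Gaudry and Pointcheval [CFGP06]. It is also a design criterion of Bernstein's Curve25519 [Ber06], for which $\#E/8$ and $\#E'/4$ are prime. The frequency of such curves was studied by Shparlinski and Sutantyo [SS14], under the name *elliptic twin primes*, and heuristically by Flori, Plût, Reinhard and Ekerå [FPRE15].

The expected answer comes from treating Frobenius on $E[\ell]$ as a random $g\in\mathrm{GL}_2(\mathbb F_\ell)$ of determinant $p$. The prime $\ell$ divides neither order exactly when $\det(1-g^2)\ne0$. Comparison with two random integers gives the correction factor $4/3$ for $\ell=2$. For odd $\ell$ it gives
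$$\beta_\ell(p)=\Big(1-\frac1\ell\Big)^{-2}\times\begin{cases}1-2\ell/(\ell^2-1),&\ell\mid p-1,\\ 1-1/(\ell-1),&\ell\mid p+1,\\ 1-2/(\ell-1),&\text{otherwise.}\end{cases}$$
One therefore expects
$$\mathbb P_p(\#E\text{ and }\#E'\text{ are prime})\sim\frac{C(p)}{(\log p)^2},\qquad C(p)=\frac43\prod_{\ell\ge3}\beta_\ell(p).\tag{1.2}$$
The constant is bounded away from zero:
$$C(p)\ge\frac34\prod_{\ell\ge5}\frac{\ell^2(\ell-3)}{(\ell-1)^3}=0.476\ldots$$

Sieve methods give upper bounds for the left side of (1.2). We know of no earlier lower bound, nor of a proof that it is nonzero for infinitely many $p$.

The difficulty is that (1.2) is a binary Goldbach problem,
$$2p+2=q+q',\qquad |q-q'|<4\sqrt p .$$
It calls for cancellation in exponential sums over primes in intervals of length about $\sqrt p$, at a frequency that may change from one interval to the next. Zhan's estimate [Zha91], which is valid in every interval, needs length $p^{5/8+\varepsilon}$. Even for the ternary problem, the work of Matomäki, Maynard and Shao [MMS17] needs the exponent $11/20$. For *almost all* intervals, however, Matomäki, Radziwiłł, Shao, Tao and Teräväinen [MRSTT24] recently reached the exponent $1/3$.

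### 1.2. The main result and the strategy of proof

We prove (1.2) for almost all $p$.

**Theorem 1.2.** *Let $A>0$. For all but $O_A(x/(\log x)^A)$ primes $p\le x$,*
$$\mathbb P_p(\#E\text{ and }\#E'\text{ are prime})=\frac{C(p)}{(\log p)^2}+O_A\Big(\frac1{(\log p)^A}\Big).$$
*In particular, almost every prime field carries a curve of prime order whose twist has prime order.*

As with (1.1), the statement for every $p$ remains open.

We actually prove Theorem 6.3, which allows fixed cofactors, any condition on Frobenius at a finite set $S$ of primes, and any interval for $t_E/(2\sqrt p)$. One case is that of the Montgomery curves
$$M_a:\ y^2=x^3+ax^2+x,\qquad a\in\mathbb F_p\setminus\{\pm2\}.$$
Both $\#M_a$ and $\#M_a'$ are divisible by $4$, and their sum is $2p+2$. So the smallest possible cofactors are $4,4$ when $p\equiv3\pmod 4$, and $4,8$ in some order when $p\equiv1\pmod4$. Let $N(p)$ be the number of $a$ for which the two orders are these cofactors times primes.

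**Theorem 1.3.** *Let $A>0$. For all but $O_A(x/(\log x)^A)$ primes $p\le x$,*
$$\frac{N(p)}p=O_A\Big(\frac1{(\log p)^A}\Big)+\begin{cases}\dfrac{3\,C(p)}{4\log^2(p/4)},&p\equiv3\pmod4,\\[3mm] \dfrac{9\,C(p)}{8\log(p/4)\log(p/8)},&p\equiv1\pmod4.\end{cases}$$

Section 7 also shows that nearly all these curves have large embedding degree and large CM discriminant. It then derives an average result for curves over $\mathbb Q$.

The argument has four steps.

- **Elementary computation.** Deuring's theorem expresses the probability of a given trace as a product of an archimedean weight, a factor at $S$, and a partial Zagier $L$-value.
- **Approximation of the $L$-value.** For almost all $p$ we replace the last two factors by a short sum of periodic functions of the trace. Their periods are bounded by a power of $\log p$.
- **Pairs of primes.** We count the solutions of $2p+2=hq+h'q'$ in the Hasse interval, in each residue class of the trace. The deep input is the theorem of [MRSTT24], which we use as a black box.
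- **Computation of the main term.** We sum the resulting singular series and identify its local factors with proportions of matrices.

The first, second and fourth steps follow the method of averaging class numbers developed in [FM96], [DP99], [BCD11] and [DKS17]. The table locates the three forms of the problem.

| Setting | Equation | Result |
|---|---|---|
| One prime order | $q=p+1-t$ | Theorem 1.1 ([DKS17]) |
| Two prime orders | $q+q'=2p+2$ | Theorem 1.2 |
| Two prime orders, with conditions at $S$ | $hq+h'q'=2p+2$ | Theorems 6.3 and 1.3 |

### 1.3. Notations

- The letters $p,q,q',\ell$ denote primes. We write $\Lambda$, $\varphi$ and $\tau$ for the von Mangoldt, Euler and divisor functions, and $e(\alpha)=e^{2\pi i\alpha}$.
- A *discriminant* is an integer $D\equiv0,1\pmod4$, and $\big(\frac D\cdot\big)$ is the Kronecker symbol. For $D<0$, $\mathcal O_D$ is the quadratic order of discriminant $D$.
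- We write $\operatorname{rad}(m)$ for the product of the primes dividing $m$. The notation $c\mid m^\infty$ means that every prime factor of $c$ divides $m$.
- The parameter $X$ is large, and $\mathcal L=\log X$.
- Haar measure on $\mathbb Z_\ell$ has total mass $1$. The Sato–Tate measure on $[-1,1]$ is $\mu_{\rm ST}=\frac2\pi\sqrt{1-u^2}\,du$.
- For an integer $n$ and an odd prime $\ell$, put
$$\psi_\ell(t)=\Big(1-\frac1\ell\Big)^{-2}\mathbf 1_{t\not\equiv\pm n\ (\mathrm{mod}\ \ell)},\qquad s_\ell=\frac1\ell\sum_{t\bmod\ell}\psi_\ell(t).\tag{1.3}$$
Thus $s_\ell=\ell/(\ell-1)$ if $\ell\mid n$, and $s_\ell=1-(\ell-1)^{-2}$ otherwise. Every subproduct of $\prod s_\ell$ is at most $n/\varphi(n)\ll\log n$. Outside Section 4 we always take $n=p+1$.
- Implied constants may depend on $A$, $B$, $\varepsilon$ and the integer $m$ of Definition 2.1.

## 2. Elementary computations

### 2.1. Curves with a given trace

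For $p\nmid m$, let $\sigma_E$ be the conjugacy class in $\mathrm{GL}_2(\mathbb Z/m)$ of Frobenius acting on $E[m]$. Then $\#E\equiv\det(1-\sigma_E)$ and $\#E'\equiv\det(1+\sigma_E)$ modulo $m$.

**Definition 2.1.** A *local datum* $(m,\mathcal C,h,h')$ consists of an even integer $m\ge2$, positive divisors $h,h'$ of $m/\operatorname{rad}(m)$, and a conjugation-invariant set $\mathcal C\subseteq\mathrm{GL}_2(\mathbb Z/m)$ such that
$$\gcd(\det(1-g),m)=h,\qquad \gcd(\det(1+g),m)=h'\qquad\text{for all } g\in\mathcal C.$$
We let $S$ be the set of primes dividing $m$, and put
$$\delta_{\mathcal C}(p)=\frac{\#\{g\in\mathcal C:\det g=p\}}{\#\mathrm{SL}_2(\mathbb Z/m)} .$$

Since $h\mid m/\operatorname{rad}(m)$, the equality $\gcd(u,m)=h$ implies that $u/h$ is an integer prime to $m$. A local datum is fixed until the end of Section 6.

Let $0<|t|<2\sqrt p$ and $\Delta=t^2-4p$. Call $b\ge1$ *admissible* if $D=\Delta/b^2$ is a discriminant. For such $b$, take $\eta\in\{0,1\}$ with $\eta\equiv D\pmod 4$ and put
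$$\sigma(t,b)=\begin{pmatrix}(t-b\eta)/2& b(D-\eta)/4\\ b&(t+b\eta)/2\end{pmatrix}.\tag{2.1}$$
This is the matrix of multiplication by $(t+\sqrt\Delta)/2$ on $\mathcal O_D$ in the basis $1,(\eta+\sqrt D)/2$. It has trace $t$ and determinant $p$.

We use three known facts.

**Proposition 2.2.** *Let $p\ge5$ and $p\nmid m$.*

1. *If $t_E=t\neq0$, then $\operatorname{End}E\cong\mathcal O_{\Delta/b^2}$ for an admissible $b$. For each admissible $b$, with $D=\Delta/b^2$,*
$$\mathbb P_p(t_E=t,\ \operatorname{End}E\cong\mathcal O_D)=\frac{\sqrt{|D|}}{2\pi p}\,L\Big(1,\Big(\frac D\cdot\Big)\Big).$$
*Moreover $\mathbb P_p(t_E=0)\ll p^{-1/2}\log p$.*
2. *If $t_E=t\ne0$ and $\operatorname{End}E\cong\mathcal O_{\Delta/b^2}$, then $\sigma_E$ is the class of $\sigma(t,b)$ modulo $m$.*
3. *We have $\mathbb P_p(\sigma_E\in\mathcal C)=\delta_{\mathcal C}(p)+O(p^{-1/2})$.*

**Proof.** The isomorphism class of $E$ has probability $1/(p\,\#\mathrm{Aut}\,E)$. So (1) is Deuring's theorem [Deu41], [Sch87] combined with Dirichlet's class number formula. Part (2) is the theorem of Duke and Tóth [DT02]. Part (3) is the Chebotarev theorem for modular curves; see [CH13]. ∎

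### 2.2. Local computation

For an odd prime $\ell$ and nonzero $\Delta\in\mathbb Z_\ell$, put
$$\nu_\ell(\Delta)=\sum_{\substack{j\ge0\\ \ell^{2j}\mid\Delta}}\frac1{\ell^{j}}\Big(1-\frac1\ell\Big(\frac{\Delta/\ell^{2j}}\ell\Big)\Big)^{-1}.$$
This function is bounded. The next lemma is a form of Gekeler's local identity [Gek03].

**Lemma 2.3.** *Let $\ell\nmid2p$. For every $t_0\in\mathbb Z$,*
$$\int_{t_0+\ell\mathbb Z_\ell}\nu_\ell(t^2-4p)\,dt=\frac{\ell+\chi}{\ell^2-1},\qquad \chi=\Big(\frac{t_0^2-4p}\ell\Big).\tag{2.2}$$
*Consequently,*
$$\int_{\mathbb Z_\ell}\nu_\ell(t^2-4p)\,dt=1,\qquad \int_{\mathbb Z_\ell}\psi_\ell(t)\,\nu_\ell(t^2-4p)\,dt=\beta_\ell(p).\tag{2.3}$$

**Proof.** If $\chi=\pm1$, the integrand equals $(1-\chi/\ell)^{-1}$, which gives (2.2).

Suppose that $\chi=0$. Then $\ell\nmid2t_0$, so $t\mapsto t^2-4p$ is a measure-preserving bijection from $t_0+\ell\mathbb Z_\ell$ to $\ell\mathbb Z_\ell$. Let $\mu_0$ and $\mu_1$ be the mean values of $\nu_\ell$ on $\mathbb Z_\ell$ and on $\ell\mathbb Z_\ell$. The mean value on the units is $(1-\ell^{-2})^{-1}$. For $\ell\mid\Delta$ we have
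$$\nu_\ell(\Delta)=1+\ell^{-1}\,\mathbf 1_{\ell^2\mid\Delta}\,\nu_\ell(\Delta/\ell^2).$$
Hence
$$\mu_0=\frac{1-\ell^{-1}}{1-\ell^{-2}}+\frac{\mu_1}\ell,\qquad \mu_1=1+\frac{\mu_0}{\ell^2}.$$
The unique solution is $\mu_0=\mu_1=(1-\ell^{-2})^{-1}$. The integral in (2.2) equals $\mu_1/\ell$, as claimed.

The first identity in (2.3) follows from
$$\sum_{t\bmod\ell}\Big(\frac{t^2-4p}\ell\Big)=-1.\tag{2.4}$$
For the second, we remove the classes $t_0\equiv\pm(p+1)$. There is one such class if $\ell\mid p+1$, and there are two otherwise. On them $t_0^2-4p\equiv(p-1)^2$. By (2.2), each has mass $\ell/(\ell^2-1)$ if $\ell\mid p-1$, and mass $1/(\ell-1)$ otherwise. ∎

### 2.3. Global computation

For a negative discriminant $\Delta$, put
$$L^S(\Delta)=\sum_{\substack{f^2\mid\Delta\\ (f,m)=1}}\frac1f\sum_{(k,m)=1}\frac1k\Big(\frac{\Delta/f^2}k\Big).$$
This is the value at $1$ of Zagier's $L$-function [Zag77] with its factors at $S$ removed. Cheng [Che25, §2.3] separates the primes of $S$ in the same way in the elliptic terms of the trace formula.

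For $c\mid m^\infty$ and $t\in\mathbb Z$, define
$$\theta^{(c)}(t)=\mathbf 1_{\mathcal C}(\sigma(t,c))\prod_{\ell\in S}\Big(1-\frac1\ell\Big(\frac{(t^2-4p)/c^2}\ell\Big)\Big)^{-1}$$
if $(t^2-4p)/c^2$ is a discriminant, where $\sigma(t,c)$ is given by (2.1). Otherwise put $\theta^{(c)}(t)=0$. By (2.1), the function $\theta^{(c)}$ has period $4mc^2$. It is $O(1)$, and
$$\theta^{(c)}(t)\ne0\ \Longrightarrow\ \gcd(p+1-t,m)=h,\quad\gcd(p+1+t,m)=h'.\tag{2.5}$$
Finally, put
$$\theta(t)=\sum_{c\mid m^\infty}\frac{\theta^{(c)}(t)}c,\qquad w_p(t)=\frac{\sqrt{4p-t^2}}{2\pi p}.$$

**Theorem 2.4.** *For $p\nmid 6m$ and $0<|t|<2\sqrt p$,*
$$\mathbb P_p(t_E=t,\ \sigma_E\in\mathcal C)=w_p(t)\,\theta(t)\,L^S(t^2-4p).$$

**Proof.** By Proposition 2.2, the left side is
$$w_p(t)\sum_{b\text{ admissible}}\frac{\mathbf 1_{\mathcal C}(\sigma(t,b))}b\,L\Big(1,\Big(\frac{\Delta/b^2}\cdot\Big)\Big).$$
Write $b=cf$ with $c\mid m^\infty$ and $(f,m)=1$. Since $f$ is odd, $b$ is admissible if and only if $c$ is admissible and $f^2\mid\Delta$.

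The order $\mathcal O_{\Delta/c^2}$ has index $f$ in $\mathcal O_{\Delta/b^2}$. Hence $\sigma(t,b)$ and $\sigma(t,c)$ are conjugate modulo $m$. Moreover
$$\Big(\frac{\Delta/b^2}\ell\Big)=\Big(\frac{\Delta/c^2}\ell\Big)\ \text{ for }\ell\in S,\qquad \Big(\frac{\Delta/b^2}k\Big)=\Big(\frac{\Delta/f^2}k\Big)\ \text{ for }(k,m)=1.$$
After the Euler factors at $S$ are taken out of the $L$-value, the sums over $c$ and $f$ separate. ∎

## 3. Approximation of the $L$-value

The goal here is Theorem 3.2, which replaces $\theta(t)L^S(t^2-4p)$ by a short sum of periodic functions. For $R\ge 2$, put
$$\theta_R(t)=\sum_{\substack{c\mid m^\infty\\ c\le R}}\frac{\theta^{(c)}(t)}c,\qquad L_R(\Delta)=\sum_{\substack{k,f\le R,\ (kf,m)=1\\ f^2\mid\Delta}}\frac1{kf}\Big(\frac{\Delta/f^2}k\Big).$$

**Lemma 3.1.** *Let $Y$ be large and $\log Y\le R\le Y^{1/10}$. Summing over discriminants, we have*
$$\sum_{-Y\le\Delta<0}|L^S(\Delta)-L_R(\Delta)|\ll YR^{-1/4}.$$

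**Proof.** For a discriminant $-Y\le D<0$, the function $k\mapsto\mathbf 1_{(k,m)=1}\big(\frac Dk\big)$ is a nonprincipal character modulo $m|D|$. Its $L$-value at $1$ is $O(\log Y)$. The terms with $f>R$ therefore contribute
$$\ll\sum_{f>R}\frac1f\cdot\frac Y{f^2}\log Y\ll\frac YR .$$
The terms with $f\le R$ and $k>R$ contribute
$$\ll(\log R)\sum_{-Y\le D<0}\Big|\sum_{\substack{k>R\\(k,m)=1}}\frac1k\Big(\frac Dk\Big)\Big|.\tag{3.1}$$

Put $Z=Y^{2/3}$. By the Pólya–Vinogradov inequality, the part of the inner sum with $k>Z$ is $O(Y^{-1/6}\log Y)=O(1/R)$.

For the part with $R<k\le Z$ we take the mean square, extending the sum to all integers $D\in[-Y,0)$. If $kk'$ is odd and not a square, then $D\mapsto\big(\frac D{kk'}\big)$ is a nonprincipal character modulo $kk'$. A second use of Pólya–Vinogradov gives
$$\sum_D\Big|\sum_{\substack{R<k\le Z\\(k,m)=1}}\frac1k\Big(\frac Dk\Big)\Big|^2\ll Y\sum_{j>R}\frac{\tau(j^2)}{j^2}+\sum_{k,k'\le Z}\frac{\log Y}{\sqrt{kk'}}\ll YR^{-3/4}.$$
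By Cauchy–Schwarz, (3.1) is $O(YR^{-3/8}\log R)$. ∎

**Theorem 3.2.** *Let $A\ge1$ and $R=\mathcal L^{8A}$. For all but $O(X\mathcal L^{-A})$ primes $p\in(X,3X/2]$,*
$$\sum_{|t|<2\sqrt p}\Big|\mathbb P_p(t_E=t,\ \sigma_E\in\mathcal C)-w_p(t)\,\theta_R(t)\,L_R(t^2-4p)\Big|\ll\mathcal L^{-A}.$$

**Proof.** The series $\sum_{c\mid m^\infty}c^{-1/2}$ converges, so $\theta\ll1$ and $\theta-\theta_R\ll R^{-1/2}$. Also $L_R\ll(\log R)^2$ and $w_p\ll X^{-1/2}$. The term $t=0$ is therefore $O(X^{-1/2}\mathcal L)$. By Theorem 2.4, every other term is
$$\ll X^{-1/2}\Big(|L^S(t^2-4p)-L_R(t^2-4p)|+R^{-1/4}\Big).$$
For fixed $t$, distinct primes $p$ give distinct discriminants in $[-6X,0)$. By Lemma 3.1, the sum over all $p$ and $t$ is $O(XR^{-1/4})=O(X\mathcal L^{-2A})$. Markov's inequality finishes the proof. ∎

## 4. Pairs of primes in the Hasse interval

Throughout this section $n$ is an integer in $(X,3X/2+1]$, and $\psi_\ell$, $s_\ell$ are attached to $n$ by (1.3). Fix $B\ge1$. Call a triple $(r,t_0,T)$ *allowed* if

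- $m\mid r$ and $1\le r\le\mathcal L^B$;
- $\gcd(n-t_0,m)=h$ and $\gcd(n+t_0,m)=h'$;
- $T$ is a subinterval of $[-3\sqrt X,3\sqrt X]$.

For such a triple, put
$$\mathfrak s(r,t_0)=\Big(\frac m{\varphi(m)}\Big)^2\prod_{\ell\mid r,\ \ell\nmid m}\psi_\ell(t_0)\prod_{\ell\nmid r}s_\ell .$$

We shall prove the following count.

**Theorem 4.1.** *For all but $O(X\mathcal L^{-B})$ values of $n$, every allowed triple satisfies*
$$\#\Big\{t\in T:\ t\equiv t_0\ (\mathrm{mod}\ r),\ \frac{n-t}h\text{ and }\frac{n+t}{h'}\text{ are prime}\Big\}=\frac{|T|}r\cdot\frac{\mathfrak s(r,t_0)}{\log(n/h)\log(n/h')}+O\big(\sqrt X\,\mathcal L^{-3B}\big).$$

The exceptional set saves an arbitrary power of $\mathcal L$. This is what allows us to restrict to $n=p+1$ later.

For $Y\ge3$, let $z(Y)=\exp((\log Y)^{1/10})$. Define
$$\Lambda_Y^\sharp(u)=\prod_{\ell<z(Y)}\Big(1-\frac1\ell\Big)^{-1}$$
if $u$ has no prime factor below $z(Y)$, and $\Lambda^\sharp_Y(u)=0$ otherwise. We need the case of linear phases of [MRSTT24, Theorem 1.1].

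**Theorem 4.2** (Matomäki, Radziwiłł, Shao, Tao and Teräväinen). *Let $\varepsilon,\kappa>0$ and $Y^{1/3+\varepsilon}\le H\le Y^{1-\varepsilon}$. Then*
$$\sup_{\alpha\in\mathbb R}\Big|\sum_{y<u\le y+H}\big(\Lambda(u)-\Lambda_Y^\sharp(u)\big)e(\alpha u)\Big|\le\frac H{(\log Y)^\kappa}$$
*for all $y\in[Y,2Y]$ outside a set of measure $O_{\varepsilon,\kappa}(Y/(\log Y)^\kappa)$.*

Put $Y_1=0.9X/h$ and $Y_2=0.9X/h'$. Define
$$F(u)=\Lambda(u/h),\qquad F^\sharp(u)=\Lambda^\sharp_{Y_1}(u/h),\qquad G(u)=\Lambda(u/h'),\qquad G^\sharp(u)=\Lambda^\sharp_{Y_2}(u/h'),$$
with the value $0$ when the quotient is not an integer. All four functions are $O(\mathcal L)$ for $u\le2X$.

The next lemma localizes the classical Parseval argument for Goldbach's problem for almost all even numbers.

**Lemma 4.3.** *For all but $O(X\mathcal L^{-B})$ values of $n$, every allowed triple satisfies*
$$\sum_{\substack{t\in T\\ t\equiv t_0\ (\mathrm{mod}\ r)}}\Big(F(n-t)G(n+t)-F^\sharp(n-t)G^\sharp(n+t)\Big)\ll\sqrt X\,\mathcal L^{-3B}.$$

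**Proof.** Put $H=\sqrt X\,\mathcal L^{-3B-2}$ and $\kappa=6B+2$. Call $y\in[0.9X,1.8X]$ *good* if
$$\sup_\alpha\Big|\sum_{y<u\le y+H}(F-F^\sharp)(u)\,e(\alpha u)\Big|\le H\mathcal L^{-\kappa}\tag{4.1}$$
and the same holds for $G-G^\sharp$. Apply Theorem 4.2 to $(Y_1,H/h)$ and to $(Y_2,H/h')$, with exponent $\kappa+1$. It shows that the points which are not good form a set of measure $O(X\mathcal L^{-\kappa})$.

By averaging, there is a $y_0\in[0,H)$ such that only $O(XH^{-1}\mathcal L^{-\kappa})$ of the points $y\in(y_0+H\mathbb Z)\cap[0.9X,1.8X]$ fail to be good. We call the corresponding intervals $(y,y+H]$ *blocks*, and call a block good if $y$ is good.

First discard every $n$ within distance $4\sqrt X$ of a block that is not good. The number of these is
$$\ll\sqrt X\cdot XH^{-1}\mathcal L^{-\kappa}=X\mathcal L^{-3B}.$$

Next let $J,J'$ be good blocks at distance at most $6\sqrt X$, let $r\le\mathcal L^B$, and let $a$ be a class modulo $r$. Put
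$$E_1(n)=\sum_{\substack{u+v=2n,\ u\in J,\ v\in J'\\ u\equiv a\ (\mathrm{mod}\ r)}}(F-F^\sharp)(u)\,G(v),$$
$$E_2(n)=\sum_{\substack{u+v=2n,\ u\in J,\ v\in J'\\ v\equiv a\ (\mathrm{mod}\ r)}}F^\sharp(u)\,(G-G^\sharp)(v).$$
The indicator of a residue class is an average of additive characters with coefficients of modulus $1$. So (4.1) persists when $u$ is restricted to a residue class. Each $E_i(n)$ is the value at $2n$ of a convolution, and Parseval's identity gives
$$\sum_n|E_i(n)|^2\ll(H\mathcal L^{-\kappa})^2\cdot H\mathcal L^2 .$$
Thus $|E_i(n)|>H\mathcal L^{-3B}$ for only $O(H\mathcal L^{6B+2-2\kappa})$ values of $n$. There are $O(XH^{-1}\mathcal L^{3B+2}\mathcal L^{2B})$ choices of $(J,J',r,a)$. We discard these values of $n$ for every choice, which removes
$$\ll X\mathcal L^{11B+4-2\kappa}=X\mathcal L^{-B}$$
further integers.

Now take one of the remaining $n$ and an allowed triple, and set $u=n-t$, $v=n+t$. The range of $u$ consists of $O(\sqrt X/H)$ whole blocks and $O(H)$ other integers. The latter contribute $O(H\mathcal L^2)=O(\sqrt X\,\mathcal L^{-3B})$.

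As $u$ runs over a whole block $J$, the integer $v=2n-u$ meets $O(1)$ blocks $J'$. All these blocks lie within $3\sqrt X$ of $n$, so they are good. Their distance from $J$ is at most $6\sqrt X$. The congruence on $t$ can be written either as $u\equiv n-t_0$ or as $v\equiv n+t_0$ modulo $r$. Since
$$FG-F^\sharp G^\sharp=(F-F^\sharp)G+F^\sharp(G-G^\sharp),$$
each pair $(J,J')$ contributes one sum of type $E_1(n)$ and one of type $E_2(n)$. The whole blocks therefore contribute $O\big((\sqrt X/H)\cdot H\mathcal L^{-3B}\big)$. ∎

**Lemma 4.4.** *For every $n$ and every allowed triple,*
$$\sum_{\substack{t\in T\\ t\equiv t_0\ (\mathrm{mod}\ r)}}F^\sharp(n-t)\,G^\sharp(n+t)=\frac{|T|}r\,\mathfrak s(r,t_0)+O\big(\sqrt X\,\mathcal L^{-3B}\big).$$

**Proof.** Let $z_-\le z_+$ be the numbers $z(Y_1),z(Y_2)$ in increasing order. Both exceed $r$ when $X$ is large. For $t\equiv t_0\pmod r$, the quotients $(n-t)/h$ and $(n+t)/h'$ are integers prime to $m$. The sum therefore equals
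$$\prod_{\ell<z_-}\Big(1-\frac1\ell\Big)^{-2}\prod_{z_-\le\ell<z_+}\Big(1-\frac1\ell\Big)^{-1}\tag{4.2}$$
times the number of $t\in T$ with $t\equiv t_0\pmod r$ that satisfy the following conditions.

- If $\ell\mid r$ and $\ell\nmid m$, then $t\not\equiv\pm n\pmod\ell$. This depends only on $t_0$. If it fails, both the sum and $\mathfrak s(r,t_0)$ vanish, so we assume that it holds.
- If $\ell\nmid r$ and $\ell<z_-$, then $t$ avoids the $\omega_\ell\in\{1,2\}$ classes $\pm n$ modulo $\ell$.
- If $z_-\le\ell<z_+$, then $t$ avoids $\omega_\ell=1$ class modulo $\ell$.

The last two conditions form a sieve of dimension at most $2$ by odd primes. The remainder for a squarefree modulus $d$ is $O(\tau(d))$. Apply the fundamental lemma [IK04, Lemma 6.3] with level $X^{1/4}$, noting that $\log X^{1/4}/\log z_+\gg\mathcal L^{9/10}$. The number of surviving $t$ is
$$\frac{|T|}r\prod_{\ell<z_+,\ \ell\nmid r}\Big(1-\frac{\omega_\ell}\ell\Big)+O\big(\sqrt X\,e^{-\sqrt{\mathcal L}}\big).$$

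The product (4.2) is $O(\mathcal L)$. Multiplying by it gives the stated main term, except that $\prod_{\ell\nmid r}s_\ell$ is restricted to $\ell<z_-$. Since $n$ has $O(\mathcal L)$ prime factors,
$$\prod_{\ell\ge z_-}s_\ell=1+O(\mathcal L/z_-).$$
Completing the product therefore causes an acceptable error. ∎

**Proof of Theorem 4.1.** Combine Lemmas 4.3 and 4.4. An interval of length $O(\sqrt X)$ around $n/h$ or $n/h'$ contains $O(\mathcal L)$ proper prime powers, and these contribute $O(\mathcal L^3)$ to the sum. When both quotients are prime,
$$F(n-t)\,G(n+t)=\log(n/h)\log(n/h')+O(\mathcal LX^{-1/2}).$$
Dividing by $\log(n/h)\log(n/h')$ proves the theorem. ∎

**Remark 4.5.** Take $m=r=2$, $h=h'=1$, $t_0=1$ and $n=p+1$. Every integer $t$ with $|t|<2\sqrt p$ is the trace of exactly one isogeny class. So for almost all $p$, the number of isogeny classes with $\#E$ and $\#E'$ both prime is asymptotic to
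$$\frac{8\sqrt p}{(\log p)^{2}}\prod_{\ell\ge3}s_\ell .$$

## 5. A singular series

We now evaluate the series that arises when Theorems 3.2 and 4.1 are combined. Let $p\in(X,3X/2]$, $n=p+1$, $A\ge1$ and $R=\mathcal L^{8A}$. For $(kf,mp)=1$, put
$$K(k,f)=\frac1{kf^2}\sum_{\substack{t\bmod kf^2\\ f^2\mid t^2-4p}}\Big(\frac{(t^2-4p)/f^2}k\Big)\prod_{\ell\mid kf}\psi_\ell(t),$$
and
$$\mathfrak S_R=\sum_{\substack{k,f\le R\\(kf,m)=1}}\frac{K(k,f)}{kf}\prod_{\ell\nmid mkf}s_\ell .$$
Here $p\nmid kf$ holds automatically, because $R<p$. Let $\mathfrak S_R^0$ be the same expression with every $\psi_\ell$ and every $s_\ell$ replaced by $1$.

**Proposition 5.1.** *We have*
$$\mathfrak S_R=\prod_{\ell\nmid m}\beta_\ell(p)+O(\mathcal L^{-A}),\qquad \mathfrak S^0_R=1+O(\mathcal L^{-A}).$$

**Proof.** The Chinese remainder theorem gives
$$K(k,f)=\prod_{\ell\mid kf}K\big(\ell^{v_\ell(k)},\ell^{v_\ell(f)}\big).$$
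For $(i,j)\ne(0,0)$,
$$K(\ell^i,\ell^j)=\int_{\mathbb Z_\ell}\psi_\ell(t)\,\mathbf 1_{\ell^{2j}\mid t^2-4p}\,\Big(\frac{(t^2-4p)/\ell^{2j}}{\ell^i}\Big)\,dt .\tag{5.1}$$
We have $0\le\psi_\ell\le9/4$, and $\psi_\ell$ is constant outside at most two classes modulo $\ell$. This gives three bounds with absolute constants.

- $K(\ell^i,1)\ll1$ for all $i$.
- $K(\ell^i,1)\ll\ell^{-1}$ for odd $i$, by (2.4).
- $K(\ell^i,\ell^j)\ll\ell^{-2j}$ for $j\ge1$, since $t^2\equiv4p\pmod{\ell^{2j}}$ has at most two solutions.

It follows that
$$\sum_{(kf,mp)=1}\frac{|K(k,f)|}{(kf)^{3/4}}\le\prod_\ell\big(1+O(\ell^{-3/2})\big)\ll1 .$$
Every subproduct of $\prod s_\ell$ is $O(\mathcal L)$. So we may drop the restriction $k,f\le R$, while keeping $(kf,mp)=1$, at a cost of $O(\mathcal LR^{-1/4})=O(\mathcal L^{-A})$.

The completed sum converges absolutely. By (5.1) and the definition of $\nu_\ell$, it equals
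$$s_p\prod_{\ell\nmid mp}\Big(s_\ell+\sum_{(i,j)\ne(0,0)}\frac{K(\ell^i,\ell^j)}{\ell^{i+j}}\Big)=s_p\prod_{\ell\nmid mp}\int_{\mathbb Z_\ell}\psi_\ell(t)\,\nu_\ell(t^2-4p)\,dt .$$
By (2.3), the integral is $\beta_\ell(p)$. Both $s_p$ and $\beta_p(p)$ are $1+O(p^{-2})$, which proves the first formula.

The same argument applies with $\psi_\ell=s_\ell=1$. In that case every integral equals $1$, again by (2.3). ∎

## 6. Computing the main term

### 6.1. Global computation

Fix $A\ge1$, and put $R=\mathcal L^{8A}$ and $B=40A+1$. Call a prime $p\in(X,3X/2]$ *regular* if Theorem 3.2 holds for $p$ and Theorem 4.1 holds for $n=p+1$. All but $O(X\mathcal L^{-A})$ primes in this range are regular.

Let $\Theta_R(p)$ be the mean value of the periodic function $\theta_R$. It is $O(1)$. For an interval $I\subseteq[-1,1]$, write
$$\Pi(p,I)=\mathbb P_p\Big(\sigma_E\in\mathcal C,\ \ \frac{t_E}{2\sqrt p}\in I,\ \ \frac{\#E}h\text{ and }\frac{\#E'}{h'}\text{ are prime}\Big).$$

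**Proposition 6.1.** *If $p$ is regular, then for every $I$,*
$$\Pi(p,I)=\Big(\frac m{\varphi(m)}\Big)^2\frac{\mu_{\rm ST}(I)\,\Theta_R(p)\,\mathfrak S_R}{\log(p/h)\log(p/h')}+O(\mathcal L^{-A}).$$

**Proof.** Let $\mathcal T$ be the set of integers $t\in2\sqrt p\,I$ for which $(p+1-t)/h$ and $(p+1+t)/h'$ are prime. By Theorem 3.2,
$$\Pi(p,I)=\sum_{c,k,f}\frac1{ckf}\sum_{t\in\mathcal T}w_p(t)\,\theta^{(c)}(t)\,\mathbf 1_{f^2\mid t^2-4p}\,\Big(\frac{(t^2-4p)/f^2}k\Big)+O(\mathcal L^{-A}),\tag{6.1}$$
where $c,k,f\le R$, $c\mid m^\infty$ and $(kf,m)=1$.

Apart from $w_p$, the summand is bounded and has period
$$r=4mc^2\cdot kf^2\le4mR^5\le\mathcal L^B .$$
Split the inner sum into classes $t_0$ modulo $r$. By (2.5), every class with $\theta^{(c)}(t_0)\ne0$ satisfies the gcd conditions in the definition of an allowed triple.

The supremum and the total variation of $w_p$ are $O(X^{-1/2})$, and the integral of $w_p$ over $2\sqrt p\,I$ is $\mu_{\rm ST}(I)$. So Theorem 4.1 and partial summation give, for each such class,
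$$\sum_{\substack{t\in\mathcal T\\ t\equiv t_0\ (\mathrm{mod}\ r)}}w_p(t)=\frac{\mu_{\rm ST}(I)}r\cdot\frac{\mathfrak s(r,t_0)}{\log(p/h)\log(p/h')}+O(\mathcal L^{-3B}).$$
Since $\sum1/(ckf)\ll\mathcal L$, the error terms contribute $O(\mathcal L^{1-2B})$ to (6.1).

The moduli $4mc^2$ and $kf^2$ are coprime, and the primes dividing $r$ but not $m$ are exactly those dividing $kf$. Hence
$$\frac1r\sum_{t_0\bmod r}\theta^{(c)}(t_0)\,\mathbf 1_{f^2\mid t_0^2-4p}\,\Big(\frac{(t_0^2-4p)/f^2}k\Big)\,\mathfrak s(r,t_0)$$
equals the mean value of $\theta^{(c)}$ times
$$\Big(\frac m{\varphi(m)}\Big)^2K(k,f)\prod_{\ell\nmid mkf}s_\ell .$$
The sum over $c$ now gives $\Theta_R(p)$, and the sum over $k$ and $f$ gives $\mathfrak S_R$. ∎

The factor at $S$ is found by repeating this computation without the primality conditions.

**Proposition 6.2.** *If $p$ is regular, then $\Theta_R(p)=\delta_{\mathcal C}(p)+O(\mathcal L^{-A})$.*

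**Proof.** Let $\mathcal T$ now be the set of all integers $t$ with $|t|<2\sqrt p$. By Theorem 3.2, the formula (6.1) then holds with $\mathbb P_p(\sigma_E\in\mathcal C)$ on the left. The sum of $w_p$ over a class modulo $r$ is $1/r+O(X^{-1/2})$. The same separation of variables gives
$$\mathbb P_p(\sigma_E\in\mathcal C)=\Theta_R(p)\,\mathfrak S_R^0+O(\mathcal L^{-A}).$$
Now apply Proposition 5.1 and Proposition 2.2(3). ∎

### 6.2. The main result

**Theorem 6.3.** *Let $(m,\mathcal C,h,h')$ be a local datum and let $A>0$. For all but $O(x/(\log x)^A)$ primes $p\le x$, and for every interval $I\subseteq[-1,1]$,*
$$\Pi(p,I)=\frac{\mu_{\rm ST}(I)\,\delta_{\mathcal C}(p)}{\log(p/h)\log(p/h')}\Big(\frac m{\varphi(m)}\Big)^2\prod_{\ell\nmid m}\beta_\ell(p)+O\Big(\frac1{(\log p)^A}\Big).$$

**Proof.** We may assume that $A\ge1$. For regular $p\in(X,3X/2]$, the formula follows from Propositions 5.1, 6.1 and 6.2. Cover $(\sqrt x,x]$ by ranges $(X,3X/2]$ with $X=(2/3)^jx$. Their irregular primes, together with the primes up to $\sqrt x$, number $O(x/(\log x)^A)$. ∎

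**Proof of Theorem 1.2.** Take $m=2$, $h=h'=1$ and $I=[-1,1]$. Let $\mathcal C$ consist of the two elements of order $3$ in $\mathrm{GL}_2(\mathbb F_2)$. The condition $\sigma_E\in\mathcal C$ says that $\#E$ is odd, which is automatic when $\#E$ is a large prime. Since $\delta_{\mathcal C}(p)=1/3$ and $(m/\varphi(m))^2=4$, Theorem 6.3 gives the constant $C(p)$. ∎

## 7. Applications

### 7.1. Montgomery curves

**Proof of Theorem 1.3.** The curve $M_a$ is $2$-isogenous to $y^2=x(x-a-2)(x-a+2)$. The substitution $x=4u+a-2$, $y=8v$ turns this into the Legendre curve
$$v^2=u(u-1)(u-\lambda),\qquad\lambda=\frac{2-a}4 .$$
We may therefore count $\lambda\in\mathbb F_p\setminus\{0,1\}$ instead of $a$.

Ordered triples $(e_1,e_2,e_3)$ of distinct elements of $\mathbb F_p$ with sum zero correspond bijectively to pairs $(d,\lambda)$ with $d\ne0$ and $\lambda\ne0,1$, through $e_2-e_1=d$ and $e_3-e_1=d\lambda$. The curve $y^2=\prod(x-e_i)$ is the twist by $d$ of the Legendre curve. Each equation $y^2=x^3+a_4x+a_6$ with full rational $2$-torsion arises from six triples.

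Let $\mathcal P$ be the property counted by $N(p)$. It is invariant under twisting, so
$$N(p)=6p\cdot\mathbb P_p\big(\sigma_E\equiv1\ (\mathrm{mod}\ 2),\ E\text{ has property }\mathcal P\big).$$

For $p\equiv3\pmod4$, apply Theorem 6.3 to the datum of Lemma A.1(1). The constant in $N(p)/p$ is
$$6\cdot\frac1{24}\cdot4\prod_{\ell\ge3}\beta_\ell(p)=\frac34\,C(p).$$
For large $p\equiv1\pmod4$, the cofactors $(8,4)$ and $(4,8)$ define disjoint events, which are exchanged by twisting. By Lemma A.1(2), the constant is
$$6\cdot2\cdot\frac1{32}\cdot4\prod_{\ell\ge3}\beta_\ell(p)=\frac98\,C(p).\qquad∎$$

### 7.2. Embedding degrees and discriminants

Curves used in practice must also have a large embedding degree and a large CM discriminant. These conditions do not change the count.

**Corollary 7.1.** *Let $0<\varepsilon<1/4$, and put $q=\#E/h$ and $q'=\#E'/h'$. Theorem 6.3 remains true if the event defining $\Pi(p,I)$ also requires the following.*

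- *Neither $q$ nor $q'$ equals $p$, and the multiplicative orders of $p$ modulo $q$ and modulo $q'$ exceed $p^{1/2-\varepsilon}$.*
- *The discriminant of $\mathbb Q\big(\sqrt{t_E^2-4p}\big)$ exceeds $p^{1-\varepsilon}$ in absolute value.*

**Proof.** We count the pairs $(p,t)$ with $p\in(X,3X/2]$ and $q,q'$ prime for which one of the conditions fails. The traces $|t|\le2$ give $O(X)$ pairs, and they include the cases $q=p$ and $q'=p$.

Let $|t|>2$ and $V=(2X)^{1/2-\varepsilon}$. We have $p\equiv t-1\pmod q$. If the order of $p$ modulo $q$ is at most $V$, then $q$ divides the nonzero integer
$$\prod_{j\le V}\big((t-1)^j-1\big).$$
This integer has $O(V^2)$ prime factors larger than $\sqrt X$, and $(q,t)$ determines $p$. So there are $O(X^{3/2-2\varepsilon})$ such pairs. The same holds for $q'$.

The number of $\Delta\in[-6X,0)$ of the form $f^2D$ with $|D|\le(2X)^{1-\varepsilon}$ is $O(X^{1-\varepsilon/2})$. Each of them arises from $O(\sqrt X)$ pairs.

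By Proposition 2.2(1), each trace has probability $O(X^{-1/2}\mathcal L^2)$. The sum over $p$ of the probabilities of failure is therefore $O(X^{1-\varepsilon/2}\mathcal L^2)$. Markov's inequality completes the proof. ∎

### 7.3. Averaging over curves defined over $\mathbb Q$

For integers $a_4,a_6$, let $\pi^{\rm tw}_{a_4,a_6}(x)$ count the primes $5\le p\le x$ modulo which the Weierstrass equation with these coefficients defines an elliptic curve $E$ with $\#E$ and $\#E'$ prime. We obtain an analogue of the theorem of [BCD11], for large boxes.

**Corollary 7.2.** *If $x\to\infty$ and $U/x\to\infty$, then*
$$\frac1{4U^2}\sum_{|a_4|,|a_6|\le U}\pi^{\rm tw}_{a_4,a_6}(x)\sim\overline C\,\frac x{(\log x)^3},\qquad \overline C=\frac43\prod_{\ell\ge3}\frac{\ell^2(\ell^3-3\ell^2+6)}{(\ell-1)^4(\ell+1)} .$$

**Proof.** Each pair of classes modulo $p$ contains $(1+o(1))(2U/p)^2$ points of the box, uniformly for $p\le x$. By Theorem 1.2 with $A=4$, the left side is
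$$(1+o(1))\sum_{5\le p\le x}\frac{C(p)}{(\log p)^2}+O\Big(\frac x{(\log x)^4}\Big).$$
By partial summation, it suffices to show that $C(p)$ has mean value $\overline C$ over the primes.

Write
$$\prod_{\ell\ge5}\beta_\ell(p)=\prod_{\ell\ge5}\frac{\ell^2(\ell-3)}{(\ell-1)^3}\ \sum_{d_1\mid p+1}\ \sum_{d_2\mid p-1}\gamma_1(d_1)\gamma_2(d_2).$$
Here $\gamma_1$ and $\gamma_2$ are multiplicative, supported on squarefree integers prime to $6$, and
$$\gamma_1(\ell)=\frac1{\ell-3},\qquad\gamma_2(\ell)=\frac2{(\ell+1)(\ell-3)}.$$
The integers $d_1,d_2$ that occur are coprime, and $\gamma_1(d_1)\gamma_2(d_2)\ll(d_1d_2)^{-2/3}$.

Each pair $(d_1,d_2)$ occurs for at most $x/(d_1d_2)+1$ primes $p\le x$. So the pairs with $d_1d_2>(\log x)^6$ contribute $O(x/(\log x)^3)$ in total. For the other pairs we apply the Siegel–Walfisz theorem modulo $3d_1d_2$.

It follows that the mean of $C(p)$ is $4/3$ times the product of the means of $\beta_\ell$ over the reduced classes modulo $\ell$. The mean at $\ell$ is
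$$\frac{\ell^2}{(\ell-1)^3}\Big(\frac{(\ell-3)^2}{\ell-1}+\frac{\ell-2}{\ell-1}+\frac{\ell^2-2\ell-1}{\ell^2-1}\Big)=\frac{\ell^2(\ell^3-3\ell^2+6)}{(\ell-1)^4(\ell+1)}.\qquad∎$$

## Appendix A. Local densities at $2$

**Lemma A.1.** *Given $m,h,h'$, let $\mathcal C$ be the set of $g\in\mathrm{GL}_2(\mathbb Z/m)$ such that*
$$g\equiv1\pmod2,\qquad \gcd(\det(1-g),m)=h,\qquad \gcd(\det(1+g),m)=h'.$$

1. *If $(m,h,h')=(8,4,4)$ and $p\equiv3\pmod4$, then $\delta_{\mathcal C}(p)=1/24$.*
2. *If $(m,h,h')=(16,8,4)$ and $p\equiv1\pmod4$, then $\delta_{\mathcal C}(p)=1/32$.*

**Proof.** The reduction maps between the groups $\mathrm{SL}_2(\mathbb Z/2^j)$ are surjective. So a uniformly chosen matrix of determinant $p$ remains uniform after reduction to a lower level. In particular, it is congruent to $1$ modulo $2$ with probability $1/6$.

Condition on this event and write $g=1+2W$. Then
$$\det(1-g)=4\det W,\qquad\det(1+g)=4(1+\operatorname{tr}W+\det W),$$
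and the condition $\det g\equiv p\pmod 8$ reads
$$\operatorname{tr}W+2\det W\equiv\frac{p-1}2\pmod4.\tag{A.1}$$

*Case 1: $p\equiv3\pmod4$.* Here $W\bmod2$ is uniform among the eight matrices of trace $1$. We have $g\in\mathcal C$ exactly when $\det W$ is odd, which holds for two of them. Thus $\delta_{\mathcal C}(p)=\frac16\cdot\frac14$.

*Case 2: $p\equiv1\pmod4$.* Here $W\bmod2$ is uniform among the eight matrices of trace $0$. We have $g\in\mathcal C$ exactly when $\det W\equiv2\pmod4$. This forces $W\bmod2$ to be one of the three nonzero nilpotent matrices.

Fix an integral lift $W_0$ of one of them, and write $W\equiv W_0+2W_1\pmod4$. The condition (A.1) fixes $\operatorname{tr}W_1$ modulo $2$, while
$$\det W\equiv\det W_0+2\operatorname{tr}\big(\operatorname{adj}(W_0)W_1\big)\pmod4 .$$
Since $\operatorname{adj}(W_0)$ is not scalar modulo $2$, the linear forms $\operatorname{tr}W_1$ and $\operatorname{tr}(\operatorname{adj}(W_0)W_1)$ are independent over $\mathbb F_2$. So $\det W\equiv2\pmod 4$ with conditional probability $1/2$. Thus $\delta_{\mathcal C}(p)=\frac16\cdot\frac38\cdot\frac12$. ∎
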